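\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\op}[1]{\mathsf{#1}}

\title{Determinization of Büchi Automata:\\ The Exact Number of States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The constructions of Safra and of Muller and Schupp, as unified by Löding and Pirogov, turn a Büchi automaton with $n$ states into a deterministic parity automaton with $\mc O(n!^2)$ states. The best known bound is $\mc O(n!(n-1)!)$. We give a construction with $(e^{3/2}+o(1))\,(n-1)!^2$ states and prove that, for every $n$, it cannot be improved by a single state. The lower bound needs only six letters, and it also holds for history-deterministic Streett automata. Both bounds come from one forest of partially specified macrostates. The same forest gives the exact cost of determinization when the input has accepting transitions, when the output has its priorities on states, and when the output is a Rabin or Muller automaton. In particular, history trees are optimal even for arbitrary Muller conditions.
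\end{abstract}

\section{Introduction}

Büchi automata are the standard way of representing $\omega$-regular properties in verification. They need nondeterminism to reach their full expressive power, whereas applications such as synthesis ask for deterministic automata, preferably with a parity condition. How many states this translation costs is one of the basic questions about automata on infinite words.

Safra \cite{Safra} showed that $2^{\mc O(n\log n)}$ states suffice for a deterministic Rabin automaton, and a different route is due to Muller and Schupp \cite{MS}. Piterman \cite{Piterman} obtained parity automata directly, and Schewe \cite{Schewe} bounded their size by $\mc O(n!^2)$. Löding and Pirogov \cite{LP} proved that both approaches operate on the same macrostates, called ranked slices. Their main theorem is that a whole family of constructions on ranked slices yields correct transition-based parity automata with $\mc O(n!^2)$ states.

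The sharpest result on parity automata known to us is that of Schewe and Varghese \cite{SV}. With priorities on transitions, $\mc O(n!(n-1)!)$ states suffice. This is optimal up to a factor of $1.5$, provided that the \emph{input} may have accepting transitions.\footnote{The smaller bound for parity automata announced in the preprint \cite{TD} is incompatible with \cite{SV}, and also with Theorem~\ref{thm:lower} below.} Their lower bound does not apply to ordinary Büchi automata with $n$ states, which are the input in \cite{LP}.

For transition-based Rabin automata, Schewe's history trees give $o((1.65n)^n)$ states \cite{Schewe}. Colcombet and Zdanowski \cite{CZ} showed that this number is exact, again for input with accepting transitions. For Muller automata, the best lower bound we know of is Yan's $\Omega((0.76n)^n)$ \cite{Yan}. For output with acceptance on states, the survey \cite{Casares} notes that no exact bounds are known.

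In this paper we determine the worst-case number of states exactly, for every $n\ge1$, in the following six cases. Explicit formulas for all entries are given in Proposition~\ref{prp:count}.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l}
deterministic output & input: accepting states & input: accepting transitions\\\hline
parity or Streett, on transitions & $\ell_1(n)\sim e^{3/2}(n-1)!^2$ & $\ell_0(n)\sim e^{1/2}\,n!(n-1)!$\\
parity or Streett, on states & $t_1(n)\sim 3e^{3/2}(n-1)!^2$ & $t_0(n)\sim 2e^{3/2}\,n!(n-1)!$\\
Rabin or Muller, on transitions & $h_1(n)$ & $h_0(n)$ (history trees)
\end{tabular}
\end{center}

\noindent In more detail, our contributions are these:
\begin{itemize}
\item In the setting of \cite{LP}, we give a construction with $\ell_1(n)$ states. This saves a factor of order $n^2$ over the bound stated there, and a factor of order $n$ over the best known bound.
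\item We prove a lower bound of exactly $\ell_1(n)$, over a fixed alphabet and even for history-deterministic automata. For input with accepting transitions the exact value $\ell_0(n)$ is the number of ranked slices, which removes the factor $1.5$ of \cite{SV} for Büchi automata.
\item We obtain exact bounds for parity automata with priorities on states.
\item We show that Muller conditions save no state over Rabin conditions in the worst case. This closes the exponential gap between \cite{Yan} and \cite{Schewe}.
\end{itemize}

Several ingredients come from earlier work. The update of our macrostates is the successor step of \cite{LP}, combined with the breakpoints of Miyano and Hayashi \cite{MH}. Taking the leaves of a tree as states and visiting branches in round-robin order is how a Zielonka tree \cite{Zielonka} is turned into a parity automaton. Casares, Colcombet, Fijalkow and Lehtinen \cite{CCFL} prove that this automaton is optimal for Muller languages, and their use of nested strongly connected components is the model for our lower bound. Our forest is a layered structure of the kind studied by Casares, Löding and Walukiewicz \cite{CLW}, although we use no result about such structures. The witness automata are cut down from Yan's full automata \cite{Yan}.

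Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:outlines} introduces the forest. We present the construction in Section~\ref{sec:construction}, the lower bounds in Section~\ref{sec:lower}, and the results on Rabin and Muller automata in Section~\ref{sec:muller}. Section~\ref{sec:discussion} concludes. The longer proofs are given in full in the appendices.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$, and $w[s,t)$ for the factor $w(s)\cdots w(t-1)$ of a word $w$. A \emph{transition-based Büchi automaton} (TBA) is a tuple $\mc A=(Q,\Sigma,\Delta,Q_0,A)$ with transitions $\Delta\subseteq Q\times\Sigma\times Q$, initial states $Q_0$ and accepting transitions $A\subseteq\Delta$. A run is accepting if it takes infinitely many accepting transitions. An ordinary Büchi automaton (NBA) is the special case in which $A$ consists of the transitions that enter a given set of accepting states.

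For $X\subseteq Q$, let $\Delta(X,u)$ be the set of states reached from $X$ on the word $u$. Let $A(X,a)$ be the set of states reached from $X$ by an accepting transition on the letter $a$. We say that $X$ \emph{accepts} $w$ if some accepting run on $w$ starts in $X$.

Throughout, $n=|Q|$, and $F\subseteq Q$ is a set of size $k\in\{0,1\}$ such that \emph{every transition entering $F$ is accepting}. For a TBA we take $k=0$. For an NBA we take $k=1$ and $F=\{f\}$, where $f$ is any one of its accepting states. We ignore NBA without accepting states and automata without initial states, since their language is empty.

Output automata have their acceptance condition on transitions unless we say otherwise. As in \cite{LP}, deterministic automata may be partial, so a rejecting sink is not counted. Let $T$ be the set of transitions that a run takes infinitely often.
\begin{itemize}
\item A \emph{Muller} condition declares an arbitrary family of sets $T$ accepting.
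\item A \emph{Rabin} condition is a list of pairs of sets of transitions. It accepts $T$ if, for some pair, $T$ meets the first set and avoids the second.
\item A \emph{Streett} condition is the complement of a Rabin condition. Under a Streett condition, the union of two accepting sets is accepting.
\item A \emph{parity} condition assigns priorities to transitions and accepts $T$ if its least priority is even. It is both a Rabin and a Streett condition.
\end{itemize}
TDPA stands for transition-based deterministic parity automaton.

An automaton $\mc H$ is \emph{history-deterministic} \cite{HP} if its transitions can be chosen, knowing only the input read so far, in such a way that the resulting run is accepting on every word of $L(\mc H)$. This is an $\omega$-regular game, so finite memory suffices for the choices \cite{BL}. We therefore have a \emph{resolver}: a finite set $D$ with an initial element $d_0$, a partial update $(d,a)\mapsto d\cdot a$, a map $\pi$ from $D$ to the states of $\mc H$, and for each defined $d\cdot a$ a transition of $\mc H$ from $\pi(d)$ to $\pi(d\cdot a)$ on $a$. On every word of $L(\mc H)$, the resolver produces an accepting run. A deterministic automaton is its own resolver.

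\section{From Ranked Slices to Outlines}\label{sec:outlines}

A \emph{ranked slice} \cite{LP} is a tuple $(W_1,\dots,W_m)$ of disjoint non-empty sets of states with a bijection $\alpha:[m]\to[m]$ such that $\alpha(m)=1$. One can build it rank by rank, with two decisions for each rank. First one selects the states below the new node of the corresponding Safra tree. Then one selects, among these, the states that the node keeps for itself. We record the intermediate stages of this process, in which the states not yet assigned lie in pools.

\begin{definition}
Let $m\ge1$. An \emph{outline of depth $2m$} is a tuple $(P_1,W_1,\dots,P_m,W_m)$ of pairwise disjoint subsets of $Q$, together with a bijection $\alpha:[m]\to[m]$ with $\alpha(m)=1$. The \emph{pools} $P_i$ may be empty. The \emph{waiting sets} $W_i$ are non-empty and disjoint from $F$. We call $\alpha(i)$ the \emph{rank} of the pair $(P_i,W_i)$.

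An \emph{outline of depth $2m+1$} has one further non-empty set $K$, the \emph{focus}, which is disjoint from the others and stands immediately before one of the pools. An outline of depth $1$ consists of a focus only.
\end{definition}

The sets in an outline $x$ are its \emph{parts}, and $Q_x$ is their union. The \emph{shape} of $x$ consists of its depth, its ranking and the position of its focus. The \emph{top part} is the focus if the depth is odd, and the waiting set of largest rank if the depth is even.

The \emph{parent} $x^-$ of an outline of even depth is obtained by replacing the pair $(P_i,W_i)$ of largest rank with the focus $P_i\cup W_i$. The parent of an outline of odd depth at least $3$ is obtained by merging the focus into the pool that follows it. The outlines thus form a forest, and we write $x|j$ for the ancestor of $x$ at depth $j$. Going down, a child of an outline of odd depth splits the focus into a pool and a waiting set. A child of an outline of even depth takes a focus out of one pool. So there are two kinds of leaves:
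\begin{itemize}
\item outlines of even depth whose pools are all empty, and
\item outlines of odd depth whose focus is $F$.
\end{itemize}
Let $\ell_k(n)$ be the number of leaves and $t_k(n)$ the number of all outlines. For $k=0$ the leaves are exactly the ranked slices. For $k=1$ a branch ends as soon as the focus is $\{f\}$, and the pools that remain are never ordered or ranked.

We now let a letter $a$ act on an outline $x$ with parts $X_1,\dots,X_r$. First replace each $X_i$ with
\[
\Delta(X_i,a)\setminus\Delta(X_1\cup\dots\cup X_{i-1},a).
\]
Then, for each waiting set $W_i$ of $x$, move the states of $A(W_i,a)$ that lie in the new $i$-th waiting set to the new $i$-th pool. We call the result the \emph{raw update}. Its waiting sets are disjoint from $F$, because transitions entering $F$ are accepting. If its waiting sets and its focus (if any) are non-empty, it is an outline of the same shape as $x$, denoted by $x\cdot a$. Otherwise $x\cdot a$ is undefined. This partial action extends to words.

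\begin{lemma}\label{lem:basic}
Let $x'$ be the raw update of $x$ on $a$.
\begin{enumerate}
\item[(a)] The union of the parts of $x'$ is $\Delta(Q_x,a)$. If $x$ has a parent and $x\cdot a$ is defined, then $x^-\cdot a=(x\cdot a)^-$. If $x^-\cdot a$ is defined and $x\cdot a$ is not, then the top part of $x'$ is empty.
\item[(b)] An $a$-transition from the $i$-th part of $x$ leads into one of the first $i$ parts of $x'$. An accepting one from a waiting set leads into one of the first $i-1$ parts.
\item[(c)] Every state in the $i$-th part of $x'$ has an $a$-predecessor in the $i$-th part of $x$, or else this part is a pool and the state is reached by an accepting transition from the waiting set that follows it.
\end{enumerate}
\end{lemma}
\begin{proof}
Items (b) and (c) and the first claim of (a) restate the definition. The first stage of the update commutes with merging two adjacent parts. The second stage only moves states within a pair $(P_i,W_i)$, by a rule that depends on $W_i$ and not on $P_i$. Hence the raw update of $x^-$ arises from $x'$ by the same merge that turns $x$ into $x^-$. This gives the rest of (a).
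\end{proof}

Suppose that $x$ can be updated along a word. A path on this word \emph{stays} in a part if it lies in the part at that position at all times. By (b), every run from $Q_x$ eventually stays in one part, and for an accepting run this part is not a waiting set.

\section{The Construction}\label{sec:construction}

The macrostates of our automaton are the leaves. On reading a letter, it keeps the deepest ancestor that can be updated, reports the depth of this ancestor, and completes it to a leaf again. Failure at an even depth means that a waiting set has run empty, which is a breakpoint. Failure at an odd depth means that a focus has died, and then another pool is tried.

Formally, if $z$ has even depth and its $i$-th pool is non-empty, let $z\langle i\rangle$ be the child whose focus is this entire pool. The \emph{default child} of such a $z$ is $z\langle i\rangle$ for the least possible $i$. If $z$ has odd depth and focus $K\ne F$, its default child replaces $K$ with the pair $(K\cap F,K\setminus F)$. Let $z^*$ be the leaf reached from $z$ along default children.

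Let $x$ be a leaf and $a$ a letter with $\Delta(Q_x,a)\neq\emptyset$. Let $j=j(x,a)\ge1$ be the largest depth for which $z:=(x|j)\cdot a$ is defined. We define $\op{next}(x,a)$ as follows.
\begin{itemize}
\item Suppose that $j$ is even and smaller than the depth of $x$, that the focus of $x|(j+1)$ is taken from the $i$-th pool, and that $z$ has a non-empty pool with an index $i'>i$. Then $\op{next}(x,a)=z\langle i'\rangle$ for the least such $i'$. We call this a \emph{shift}.
\item In all other cases, $\op{next}(x,a)=z$.
\end{itemize}
The TDPA $\mc B$ has the leaves as states and starts in $(Q_0)^*$. On the letter $a$ it moves from $x$ to $\op{next}(x,a)^*$ with priority $j(x,a)+1$.

For an example, let $F=\{f\}$ and let $a$ have the transitions $p\to p$, $p\to f$, $f\to q$ and $q\to f$, with $p$ initial and $f$ the only accepting state. We write the focus in square brackets and ranks as superscripts. The run of $\mc B$ on $a^\omega$ begins with
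\[
(\emptyset,\{p\}^1)\xrightarrow{3}([f],\emptyset,\{p\}^1)\xrightarrow{4}(\emptyset,\{q\}^2,[f],\emptyset,\{p\}^1)\xrightarrow{4}([f],\{q\},\{p\}^1),
\]
and then alternates between the last two leaves with priority $4$. In the last leaf the state $q$ stays in a pool and receives no rank.

\begin{theorem}\label{thm:upper}
Every NBA with $n$ states has an equivalent TDPA with at most $\ell_1(n)$ states and priorities in $\{2,\dots,2n\}$. Every TBA with $n$ states has an equivalent TDPA with at most $\ell_0(n)$ states.
\end{theorem}

To put the priorities on states, we postpone the completion to a leaf until the next letter is read. The automaton $\mc B'$ has all outlines as states and starts in $(Q_0)$. On the letter $a$ it moves from $x$ to $\op{next}(x^*,a)$. The priority of a state is its depth plus one.

\begin{theorem}\label{thm:upperstate}
Every NBA (respectively TBA) with $n$ states has an equivalent deterministic parity automaton with priorities on states and at most $t_1(n)$ (respectively $t_0(n)$) states.
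\end{theorem}

Both theorems are proved in Appendix~\ref{app:correct}.

\section{Matching Lower Bounds}\label{sec:lower}

The witness $\mc A_{n,k}$ has the states $Q=Q_0=[n]$. For $k=1$ it is an NBA whose only accepting state is $f=n$. For $k=0$ it is a TBA. Its letters are listed below. A state that is not mentioned has just a self-loop, and a letter is omitted if $Q\setminus F$ does not contain the states called $1$ and $2$ in its description.
\begin{itemize}
\item Two letters act as permutations that generate the symmetric group on $Q\setminus F$.
\item $\op{copy}$: state $1$ goes to $1$ and $2$, and state $2$ has no successor.
\item $\op{kill}$: state $n$ has no successor.
\item For $k=1$ only, $\op{swap}$: states $1$ and $n$ are exchanged.
\item For $k=1$ only, $\op{spawn}$: state $1$ goes to $1$ and $n$, and state $n$ has no successor.
\item For $k=0$ only, $\op{mark}$: the loop on state $1$ is accepting. This is the only accepting transition.
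\end{itemize}

\begin{theorem}\label{thm:lower}
For all $n\ge1$ and $k\in\{0,1\}$, every history-deterministic Streett automaton for $L(\mc A_{n,k})$ has at least $\ell_k(n)$ states. In particular, both state bounds of Theorem~\ref{thm:upper} are exact.
\end{theorem}

The proof assigns to every outline $x$ a non-empty set $C_x$ of states of the given automaton, in such a way that children receive disjoint subsets of the set of their parent. If two outlines of the same shape shared a state, there would be two cycles with the same set of transitions, one accepting and one rejecting. This part of the argument works for every Muller condition. The Streett condition is needed only to separate children whose foci come from different pools.

With acceptance on states, each inner node of the forest needs a state of its own as well. For this we add letters. Let $\widehat{\mc A}_{n,1}$ extend $\mc A_{n,1}$ by a letter for every relation on $Q$. Let $\widehat{\mc A}_{n,0}$ extend $\mc A_{n,0}$ by a letter for every relation on $Q$ and every choice of accepting transitions in it.

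\begin{theorem}\label{thm:lowerstate}
For all $n\ge1$ and $k\in\{0,1\}$, every deterministic Streett automaton for $L(\widehat{\mc A}_{n,k})$ with acceptance on states has at least $t_k(n)$ states. In particular, Theorem~\ref{thm:upperstate} is exact.
\end{theorem}

The proofs are in Appendix~\ref{app:lower}.

\section{From Parity to Rabin and Muller Conditions}\label{sec:muller}

A Rabin automaton does not have to try the pools one after the other, because it can follow all of them at once. To describe this, we group children into \emph{slots}. An outline of odd depth that is not a leaf has one slot, which contains all its children. An outline $z$ of even depth has one slot for each non-empty pool adjacent to its top part, so it has at most two. The slot of the $i$-th pool contains the children whose focus is taken from that pool. The \emph{default member} of a slot is the default child in the first case, and $z\langle i\rangle$ in the second.

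\begin{definition}
A \emph{history} is a set of outlines with exactly one member of depth $1$, such that every other member lies in a slot of a member, and every slot of a member contains exactly one member. Let $h_k(n)$ be the number of histories.
\end{definition}

For $k=0$, histories are a binary encoding of the history trees of \cite{Schewe}.

\begin{theorem}\label{thm:muller}
Every NBA (respectively TBA) with $n$ states has an equivalent deterministic Rabin automaton with at most $h_1(n)$ (respectively $h_0(n)$) states. Every history-deterministic Muller automaton for $L(\mc A_{n,k})$ has at least $h_k(n)$ states.
\end{theorem}

For $k=0$, the upper bound is due to Schewe \cite{Schewe}, and the lower bound for deterministic Rabin automata over a large alphabet is due to Colcombet and Zdanowski \cite{CZ}. We prove the theorem in Appendix~\ref{app:muller}.

It remains to evaluate the six functions. Let
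\[
B(n,m,s)=\sum_{i=0}^m(-1)^i\binom mi(m+s-i)^n
\]
be the number of ways to put $n$ labelled objects into $m+s$ labelled boxes so that none of the first $m$ boxes is empty.

\begin{proposition}\label{prp:count}
With $\ell_0(0)=h_0(0)=0$, we have for all $n\ge1$
\begin{align*}
\ell_0(n)&=\sum_{m=1}^n(m-1)!\,B(n,m,1),\\
\ell_1(n)&=1+\ell_0(n-1)+\sum_{m=1}^{n-1}m!\,B(n-1,m,m+1),\\
t_0(n)&=\sum_{m=1}^n(m-1)!\,\bigl(B(n,m,m+1)+B(n,m,m)\bigr),\\
t_1(n)&=1+\sum_{m=1}^{n-1}(m-1)!\,\bigl((2m+1)B(n-1,m,m+1)+(m+1)B(n-1,m,m)\bigr),\\
h_0(n)&=\sum_{m=1}^n\frac1m\binom{2m-2}{m-1}B(n,m,1),\\
h_1(n)&=1+h_0(n-1)+\sum_{m=1}^{n-1}\binom{2m-2}{m-1}B(n-1,m,2).
\end{align*}
The functions $\ell_k$ and $t_k$ have the asymptotics stated in the introduction.
\end{proposition}

The proof is in Appendix~\ref{app:count}. For $n=1,\dots,5$, the values of $\ell_1$ are $1,3,15,135,2151$, and those of $\ell_0$ are $1,5,31,329,6031$. The last formula and Theorem~\ref{thm:muller} give $h_0(n-1)\le h_1(n)\le h_0(n)$. Recall that $h_0(n)$ lies in $\Omega((1.64n)^n)$ and in $o((1.65n)^n)$ \cite{CZ,Schewe}.

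\section{Discussion and Conclusion}\label{sec:discussion}

We have determined the exact cost of translating Büchi automata into deterministic parity automata. For input with accepting transitions, every ranked slice is needed in the worst case, so no choice of the merge operation of \cite{LP} can lower the bound. For input with accepting states, a factor of order $n$ can be saved, and no more. In the worst case, history-determinism saves no state for any of the transition-based outputs considered here.

The saving has two sources. A focus $\{f\}$ cannot survive the next step without causing a breakpoint, so nothing needs to be recorded below it. The age information that is lost in this way would normally guarantee fairness among the pools, and the round-robin order provides this fairness without additional memory.

Some neighbouring questions remain open. Theorem~\ref{thm:lowerstate} uses determinism and a large alphabet. Without these assumptions, Theorem~\ref{thm:lower} still gives the right order of growth, but we do not know the exact value. We also do not know the exact cost for Rabin or Muller automata with acceptance on states, or the smallest alphabet over which Theorem~\ref{thm:lower} holds.

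\appendix

\section{Correctness proof for the construction}\label{app:correct}

We first prove one lemma for each direction. Both are used again in Appendix~\ref{app:muller}.

\begin{lemma}\label{lem:break}
Let $w=v_1v_2\cdots$ with non-empty finite words $v_i$. Let $z_0$ have odd depth, and let $z_i=z_{i-1}\cdot v_i$ be defined for all $i\ge1$. Suppose that for every $i$, either $z_{i-1}$ is a leaf or $y\cdot v_i$ is undefined for its default child $y$. Then $Q_{z_0}$ accepts $w$.
\end{lemma}
\begin{proof}
We claim that every state in the focus of $z_i$ is the end of a path on $v_i$ from the focus of $z_{i-1}$ that starts in $F$ or contains an accepting transition. If $z_{i-1}$ is a leaf, its focus is $F$, and the claim follows from Lemma~\ref{lem:basic}(c).

Otherwise write $v_i=v'av''$, where $y\cdot v'$ is defined and $y\cdot v'a$ is not. Call the pool before the top waiting set the top pool. By Lemma~\ref{lem:basic}(a), the top waiting set becomes empty on $a$, so the focus of $z_{i-1}\cdot v'a$ equals the top pool of the raw update. Using Lemma~\ref{lem:basic}(c), trace a state backwards through the focus along $v''$, and then through the top pool along $v'a$. Either we meet an accepting transition from the top waiting set and continue inside that set, or we arrive in the top pool of $y$, which is contained in $F$. This proves the claim.

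By König's lemma, infinitely many of these paths can be concatenated to a run on $w$. The run visits $F$ infinitely often or takes infinitely many accepting transitions. In both cases it is accepting.
\end{proof}

\begin{lemma}\label{lem:pool}
Let $z$ have even depth, let $z\cdot w[0,t)$ be defined for all $t$, and let some run on $w$ stay in the $i$-th pool. Then $z\langle i\rangle\cdot w[0,t)$ is defined for all $t$.
\end{lemma}
\begin{proof}
The run starts in the focus of $z\langle i\rangle$. By Lemma~\ref{lem:basic}(b), it can only leave the focus to the left, and then it would leave the $i$-th pool of the parent. So the focus never becomes empty, and Lemma~\ref{lem:basic}(a) gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The number of states of $\mc B$ is $\ell_k(n)$. For $k=1$ there are at most $n-1$ waiting sets, so all depths are at most $2n-1$ and all priorities lie in $\{2,\dots,2n\}$.

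Let $x_0,x_1,\dots$ be the run of $\mc B$ on $w$. Then $Q_{x_t}=\Delta(Q_0,w[0,t))$. If the run is finite, both automata reject $w$. Otherwise let $j_t=j(x_t,w(t))$ and $j=\liminf_t j_t$, so that $\mc B$ accepts if and only if $j$ is odd. We only consider times after which $j_t\ge j$ always holds. The outlines $z_t=x_t|j$ then satisfy $z_{t+1}=z_t\cdot w(t)$. If $j_t>j$, then also $x_{t+1}|(j+1)=(x_t|(j+1))\cdot w(t)$.

Let $j$ be odd. Cut $w$ after each step with $j_t=j$. After such a step we have $x_{t+1}=z_{t+1}^*$. So either $z_{t+1}$ is a leaf, or $x_{t+1}|(j+1)$ is its default child. This child is updated until the next step with value $j$, in which its update is undefined. Lemma~\ref{lem:break} now shows that $w\in L(\mc A)$.

Let $j$ be even, and suppose that $\mc A$ has an accepting run on $w$. From some time on, this run stays in the $i$-th pool of $z_t$, for a fixed $i$. Then $z_t$ is not a leaf. Consider the pool from which the focus of $x_t|(j+1)$ is taken. It does not change in steps with $j_t>j$. In each of the infinitely many steps with $j_t=j$, it advances to the next non-empty pool in cyclic order, and this entire pool becomes the focus. The $i$-th pool is never empty, so $x_t|(j+1)=z_t\langle i\rangle$ at some time. By Lemma~\ref{lem:pool}, $j_t>j$ holds from then on, which contradicts the choice of $j$.
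\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upperstate}]
If $y_0,y_1,\dots$ is the run of $\mc B'$ on $w$, then $y_0^*,y_1^*,\dots$ is the run of $\mc B$. With $j_t$ and $j$ as above, the priority of $y_{t+1}$ is $j_t+2$ if the step is a shift, and $j_t+1$ otherwise. If $j$ is odd, no step with $j_t=j$ is a shift. If $j$ is even, infinitely many steps with $j_t=j$ are not shifts, because each shift moves the focus at depth $j+1$ to a pool further to the right. In both cases the least priority seen infinitely often is $j+1$, as it is in $\mc B$.
\end{proof}

\section{Proof of the lower bounds}\label{app:lower}

In this appendix, $\mc A$ is $\mc A_{n,k}$ or $\widehat{\mc A}_{n,k}$.

\subsection{Words that act on outlines}

A non-empty word $v$ is \emph{decisive} for $x$ if $x\cdot v$ is defined and the following holds.
\begin{itemize}
\item If $x$ has odd depth, every state in the focus of $x\cdot v$ is the end of a path on $v$ that starts in the focus of $x$ and contains an accepting transition.
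\item If $x$ has even depth, no path on $v$ stays in a pool.
\end{itemize}
If $v$ is decisive for $x\cdot u$ and $x\cdot uvu'$ is defined, then $uvu'$ is decisive for $x$. For odd depth this follows from Lemma~\ref{lem:basic}(c), and for even depth it is immediate.

\begin{lemma}\label{lem:decisive}
Let $v$ be decisive for $x$, and let $x\cdot v=x$. Then $Q_x$ accepts $v^\omega$ if and only if $x$ has odd depth.
\end{lemma}
\begin{proof}
For odd depth, apply König's lemma to the paths in the definition. For even depth, an accepting run would eventually stay in a pool, by Lemma~\ref{lem:basic}(b).
\end{proof}

\begin{lemma}\label{lem:words}
\leavevmode
\begin{enumerate}
\item[(a)] If $x$ and $x'$ have the same shape, then $x\cdot v=x'$ for some word $v$.
\item[(b)] For every outline $x$ and every state $p$ in its top part, there is a word $b(x,p)$ that is decisive for $x$, such that no state in a pool of $x$, and no state other than $p$ in the top part, starts a path on $b(x,p)$.
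\end{enumerate}
\end{lemma}
\begin{proof}
By conjugating with permutations of $Q\setminus F$, we can let any distinct states of $Q\setminus F$ play the roles of $1$ and $2$ in the letters. This gives words for the following four operations on an outline $x$.

\emph{Rename:} apply a permutation of $Q$ that maps no state of a waiting set into $F$. Such a permutation is a product of permutations of $Q\setminus F$ and at most one $\op{swap}$. No state of a waiting set passes through $F$.

\emph{Delete:} remove a state $q$ from its part, provided that the result is an outline. Exchange $q$ and $n$, read $\op{kill}$, and exchange them again. On this word, $q$ starts no path. Every other state starts exactly one path, which returns to it, and for the states of waiting sets this path has no accepting transition.

\emph{Duplicate:} add a state $q\notin Q_x$ to a part that contains some state $p$, provided that the result is an outline. If $p,q\notin F$, use $\op{copy}$. Otherwise the part is not a waiting set. If $q=f$, use $\op{spawn}$ from $p$. If $p=f$, first exchange $p$ and $q$, and then use $\op{spawn}$ from $q$.

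\emph{Fill:} if $n\notin Q_x$, add $n$ to a given pool $P_i$. For $k=1$, use $\op{spawn}$ from a state of $W_i$. For $k=0$, duplicate a state of $W_i$ to $n$ and then apply $\op{mark}$ to $n$.

For (a), delete states until all pools are empty and all other parts are singletons. Then fill, one at a time, the pools that are non-empty in $x'$. Since $x'$ has at most $n$ non-empty parts, fewer than $n$ states are in use before each of these steps, so the state $n$ can be freed by renaming. Now the non-empty parts are singletons, and they are at the same positions as the non-empty parts of $x'$. Rename so that each lies inside the corresponding part of $x'$, and add the missing states by duplication.

For (b), delete all states in the pools and all states other than $p$ in the top part. If the depth is odd, then for $k=1$ exchange $p$ and $f$, and for $k=0$ apply $\op{mark}$ to $p$. Finally read one permutation letter. The word is non-empty, and for odd depth the path from $p$ contains an accepting transition.
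\end{proof}

\subsection{From outlines to sets of states}

Let $\mc H$ be a history-deterministic Muller automaton for $L(\mc A)$, with a resolver as in Section~\ref{sec:prelim}. By Lemmas~\ref{lem:decisive} and~\ref{lem:words} at depth $1$, every non-empty set of states of $\mc A$ accepts some word. Hence $d_0\cdot u$ is defined whenever $\Delta(Q_0,u)\ne\emptyset$.

A \emph{pair} is a tuple $(x,d)$ such that $Q_x=\Delta(Q_0,u)$ and $d=d_0\cdot u$ for some word $u$. Whenever $x\cdot a$ is defined, there is a \emph{move} on $a$ from the pair $(x,d)$ to the pair $(x\cdot a,d\cdot a)$. A set of pairs is \emph{closed} if no move leaves it. A minimal non-empty closed set is strongly connected. By Lemma~\ref{lem:words}(a), if a closed set contains a pair of some shape, then every outline of that shape occurs in it.

Let $(x,d)$ be a pair, and let $v$ be decisive for $x$ with $x\cdot v=x$. Applying Lemma~\ref{lem:decisive} to the word $uv^\omega$ gives two facts.
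\begin{itemize}
\item[(A)] If $x$ has odd depth and $d\cdot v=d$, then the transitions chosen by the resolver on $v$ from $d$ form an accepting set.
\item[(R)] If $x$ has even depth, then the transitions of any cycle of $\mc H$ at $\pi(d)$ with label $v$ form a rejecting set.
\end{itemize}

\begin{lemma}\label{lem:components}
For every shape $\kappa$ of an outline there is a non-empty, closed and strongly connected set $Y_\kappa$ of pairs of shape $\kappa$, such that:
\begin{enumerate}
\item[(i)] if $(y,d)\in Y_\kappa$ and $y$ has a parent, whose shape we denote by $\kappa^-$, then $(y^-,d)\in Y_{\kappa^-}$;
\item[(ii)] if $(y,d),(y',d')\in Y_\kappa$ and $\pi(d)=\pi(d')$, then $y=y'$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on the depth.

\smallskip\noindent\textbf{Depth 1.} Let $Y_\kappa$ be a minimal non-empty closed set of pairs of depth $1$. Suppose that it contains $((S),d)$ and $((S'),d')$ with $\pi(d)=\pi(d')$ and $p\in S\setminus S'$. Only $p$ starts a path on $b((Q),p)$, so this word has an extension $w$ that is accepted by $S$ and not by $S'$. The resolver gives an accepting path of $\mc H$ on $w$ from $\pi(d)$. If $u'$ is a word that witnesses the pair $((S'),d')$, then $\mc H$ accepts $u'w\notin L(\mc A)$, a contradiction.

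\smallskip For larger depths, let $U$ be the set of all $(y,d)$ with $y$ of shape $\kappa$ and $(y^-,d)\in Y_{\kappa^-}$. It is a non-empty set of pairs, and it is closed by Lemma~\ref{lem:basic}(a). We choose $Y_\kappa$ inside $U$, which ensures (i). By induction, if $(y,d),(y',d')\in U$ and $\pi(d)=\pi(d')$, then $y$ and $y'$ have the same parent.

\smallskip\noindent\textbf{Odd depth.} Let $Y_\kappa$ be a minimal non-empty closed subset of $U$. Suppose that $(y,d)$ and $(y',d')$ violate (ii), and let $x$ be the common parent. The two foci are different subsets of the same pool of $x$. By symmetry, let $p$ be in the focus of $y$ and not in that of $y'$. Then $p$ lies in the pool that follows the focus of $y'$.

Choose a word $\beta$ that begins with $b(y,p)$ and leads from $(y,d)$ to $(y',d')$, and a word $\gamma$ that leads back. The resolver's transitions on $\beta$ and on $\gamma$ form two cycles of $\mc H$ at $\pi(d)$. By (A), applied to $y$ and $\beta\gamma$, their union $T$ is accepting.

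We have $x\cdot\beta=x\cdot\gamma=x$, and we claim that $\beta\beta\gamma$ is decisive for $x$. Among the states in the pools of $x$, only $p$ starts a path on $\beta$. So a path on $\beta\beta$ that stays in a pool of $x$ is in $p$ both before and after the first $\beta$. It thus leads from the focus of $y$ to a part of $y'=y\cdot\beta$ to the right of the focus, contrary to Lemma~\ref{lem:basic}(b). This proves the claim. Traversing the first cycle twice and the second once gives a cycle with label $\beta\beta\gamma$ and transition set $T$. By (R), the set $T$ is rejecting, a contradiction.

\smallskip\noindent\textbf{Even depth.} Call $X\subseteq U$ \emph{saturated} if $(y,d),(y',d')\in X$ and $\pi(d)=\pi(d')$ imply $(y,d')\in X$. The set $U$ is saturated, since here $y^-=y'^-$. Let $X$ be minimal among the non-empty closed saturated subsets of $U$.

We form two graphs from the moves inside $X$. The graph $G_1$ is their image under $(y,d)\mapsto(y,\pi(d))$, and $G_2$ is their image under $(y,d)\mapsto(y^-,d)$. In both graphs, the edge that comes from a move is labelled with the transition of $\mc H$ that the resolver chooses for this move. So both graphs have the same set $T$ of labels.

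Both graphs are strongly connected. Indeed, let $V$ be a non-empty set of vertices of one of them that is closed under successors, and let $X_V$ be its preimage in $X$. Then $X_V$ is non-empty and closed. It is also saturated: if $\pi(d)=\pi(d')$, then $(y,d')$ has the same image as $(y,d)$ in $G_1$, and the same image as $(y',d')$ in $G_2$. By minimality, $X_V=X$.

Take any $(y,d)\in X$ and a closed walk in $G_1$ from $(y,\pi(d))$ that begins by reading a word $b(y,p)$ and uses all edges. By (R), the set $T$ is rejecting.

Now let $Y_\kappa$ be a minimal non-empty closed subset of $X$. Suppose that $(y,d)$ and $(y',d')$ violate (ii), and let $x$ be the common parent. The top waiting sets $W$ of $y$ and $W'$ of $y'$ are different subsets of the focus of $x$. By symmetry, let $p\in W\setminus W'$. Then $p$ lies in the pool of $y'$ that precedes $W'$.

Choose a loop $\beta$ at $(y',d')$ in $Y_\kappa$ that is decisive for $y'$, and trace $p$ backwards along $\beta$ by Lemma~\ref{lem:basic}(c). No path on $\beta$ stays in a pool. Hence $p$ is the end of a path on $\beta$ that starts in $W'$ and contains an accepting transition. Among the states in the focus of $x$, only $p$ starts a path on $b(y,p)$. Therefore $\beta\,b(y,p)$ is decisive for $x$.

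By saturation, $(y,d')\in X$. So $\beta\,b(y,p)$ is read along a walk in $G_2$ from $(x,d')$: first take the moves from $(y',d')$, and then those from $(y,d')$. Extend this walk to a closed walk that uses all edges. By (A), the set $T$ is accepting, a contradiction.
\end{proof}

For an outline $x$ of shape $\kappa$, let
\[
C_x=\{\pi(d)\mid(x,d)\in Y_\kappa\}.
\]
These sets are non-empty, and $C_x\subseteq C_{x^-}$ by (i). By (ii), they are disjoint for different outlines of the same shape.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\mc H$ be a Streett automaton. We show that $C_y\cap C_{y'}=\emptyset$ also holds for siblings $y,y'$ of different shapes. Their parent $x$ has even depth, and their foci lie in different pools of $x$.

Suppose that $(y,d)$ and $(y',d')$ belong to their respective sets $Y_\kappa$ and that $\pi(d)=\pi(d')$. Choose loops $\beta$ at $(y,d)$ and $\beta'$ at $(y',d')$ that begin with words $b(y,p)$ and $b(y',p')$. By (A), they give two accepting cycles of $\mc H$ at $\pi(d)$. By the Streett condition, the union of these cycles is accepting. On the other hand, a path on $\beta\beta'$ that stays in a pool of $x$ has to be in $p$ at the start and in $p'$ after $\beta$. This is impossible, because $p$ and $p'$ lie in different pools. So $\beta\beta'$ is decisive for $x$, and the union is rejecting by (R), a contradiction.

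Thus different siblings have disjoint sets, and so do different roots. It follows that the sets $C_x$ of the $\ell_k(n)$ leaves are pairwise disjoint.
\end{proof}

\subsection{Acceptance on states}

Now let $\mc A=\widehat{\mc A}_{n,k}$.

\begin{lemma}\label{lem:exit}
Let $y$ be a child of $x$. There are an outline $y^\circ$ of the same shape as $y$ and a letter $a$ with the following property. If $v$ begins with a word $b(y,p)$ and $y\cdot v=y^\circ$, then $va$ is decisive for $x$ and $x\cdot va=x$.
\end{lemma}
\begin{proof}
Let $P_i$ and $W_i$ denote the pools and waiting sets of $x$.

For $k=0$, take $y^\circ=y$. The letter $a$ has non-accepting loops on all waiting sets of $x$, accepting transitions from $W_i$ to all of $P_i$ for each $i$, and accepting loops on the focus of $x$, if there is one. Then $x\cdot a=x$, and $a$ is decisive for $x$.

For $k=1$, the letter $a$ has loops on all states other than $f$ in the pools and waiting sets of $x$. If $f\in P_i$, it has a transition from a state of $W_i$ to $f$. If $x$ has a focus, it has transitions from $f$ to all states of that focus. To obtain $y^\circ$ from $x$, first remove $f$ from the pools. If $x$ has odd depth, replace its focus with the pair $(\{f\},\{q\})$, where $q\ne f$ is a state of that focus. If $x$ has even depth, insert the focus $\{f\}$ at the position of the focus of $y$. In both cases $(y^\circ)^-\cdot a=x$, and hence $x\cdot va=x$.

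If $x$ has odd depth, then $f$ is in the focus of $x\cdot v$. So it is the end of a path on $v$ from the focus of $x$, and the last transition of this path is accepting. On $a$, the state $f$ leads to the whole focus of $x$.

If $x$ has even depth, a path on $va$ that stays in a pool of $x$ must start in $p$. By Lemma~\ref{lem:basic}(b), it then stays in the focus of the updates of $y$, so it is in $f$ after $v$. But $f$ has no successor on $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lowerstate}]
Let $\mc H$ be a deterministic Streett automaton with acceptance on states. Giving each transition the status of its source state, we can use everything proved above, with $\pi$ the identity. It suffices to show that every set $C_x$ contains a state outside the sets of the children of $x$, because these states are different for different outlines.

Let $V_\kappa$ be the set of states of $\mc H$ that occur in $Y_\kappa$. A decisive loop through all of $Y_\kappa$ shows, by (A) and (R), that $V_\kappa$ is accepting if and only if $\kappa$ has odd depth.

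Suppose that $C_x$ is covered by the sets of the children of $x$. For $s\in C_x$, choose a child $y$, of shape $\kappa$ say, with $(y,s)\in Y_\kappa$. Choose a word $v$ that begins with some $b(y,p)$, visits all pairs of $Y_\kappa$ when read from $(y,s)$, and leads $y$ to $y^\circ$. Put $w_s=va$, with $a$ from Lemma~\ref{lem:exit}. Then $w_s$ is decisive for $x$ and $x\cdot w_s=x$, so $s\cdot w_s\in C_x$.

Iterating $s\mapsto s\cdot w_s$, we find a cycle of $\mc H$ at a state of $C_x$ whose label is decisive for $x$ and leads $x$ to itself. The set of states on this cycle is a union of sets $V_\kappa$, where each $\kappa$ is the shape of a child of $x$. If $x$ has odd depth, there is only one such shape, so the set is rejecting, contrary to (A). If $x$ has even depth, it is a union of accepting sets and hence accepting, contrary to (R).
\end{proof}

\section{Proof of the bounds for Rabin and Muller automata}\label{app:muller}

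We prove Theorem~\ref{thm:muller}.

\subsection{The Rabin automaton}

By induction on the depth, the members of a history have pairwise different shapes. Say that a member $x$ \emph{survives} the letter $a$ if $x\cdot a$ is defined. If a survivor lies in a slot of its parent, then its update lies in the corresponding slot of the updated parent.

The states of the automaton are the histories. If the root survives $a$, the successor on $a$ is obtained by updating all survivors and then repeatedly filling unoccupied slots with their default members. The initial history is obtained from $(Q_0)$ by the same filling.

There is one Rabin pair for each shape $\kappa$ of odd depth. A transition is \emph{bad} for $\kappa$ if no member of shape $\kappa$ survives. It is \emph{good} for $\kappa$ if such a member survives, but none of its children in the history does. A run is accepting if, for some $\kappa$, it has infinitely many good and finitely many bad transitions.

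Suppose that the pair of $\kappa$ is satisfied on $w$. From some time on, there is a member of shape $\kappa$ that survives every step. After each good transition, it is a leaf or receives its default child, and this child fails to survive the next good transition. By Lemma~\ref{lem:break}, $w\in L(\mc A)$.

Conversely, let $\rho$ be an accepting run of $\mc A$ on $w$, and suppose that no pair is satisfied. We claim that for every odd $j$, from some time on, there are members $z_t$ of depth $j$ with $z_{t+1}=z_t\cdot w(t)$ such that $\rho$ lies in the focus of $z_t$ or in the pool that follows it. For $j=1$ take the roots.

Given the $z_t$, their shape has only finitely many bad transitions, and hence only finitely many good ones. So eventually $z_t$ has a child $y_t$ in the history that survives forever. The run $\rho$ eventually stays in a pool of $y_t$, and this pool is adjacent to the top part. If the member in the slot of this pool ever fails to survive after that time, it is replaced with the default member, which survives forever by Lemma~\ref{lem:pool}. This proves the claim for $j+2$. Since depths are bounded, we have a contradiction.

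\subsection{The lower bound}

For every outline of even depth that is not a leaf, designate one non-empty pool, choosing a pool disjoint from $F$ whenever possible. Keep only the children whose focus comes from the designated pool, and remove the other children with all their descendants. In the pruned forest, siblings have the same shape, and so do the roots. By Lemma~\ref{lem:components}, the sets $C_x$ of its leaves are pairwise disjoint for every history-deterministic Muller automaton. It remains to show that there are $h_k(n)$ such leaves.

Let $g(Z)$ be the number of ways to fill the slot of a pool $Z$ and all slots below it, with $g(\emptyset)=1$. By the definition of slots, for $Z\neq\emptyset$,
\[
g(Z)=\sum_{\emptyset\ne K\subseteq Z}g'(K,Z\setminus K),\qquad
g'(K,R)=\begin{cases}1&\text{if }K=F,\\[1mm]\displaystyle\sum_{\emptyset\ne W\subseteq K\setminus F}g(K\setminus W)\,g(R)&\text{otherwise.}\end{cases}
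\]
Moreover, $h_k(n)=\sum_{S\neq\emptyset}g'(S,\emptyset)$.

We claim that below an outline of even depth with pools $P_1,\dots,P_m$, the pruned forest has $\prod_ig(P_i)$ leaves. This is clear if all pools are empty. Otherwise let $Z$ be the designated pool, and let $G$ be the product over the other pools. By induction from the leaves, a child with focus $K\ne F$ has $g'(K,Z\setminus K)\,G$ leaves below it. A child with focus $F$ is itself a leaf. It only exists if $f\in Z$, and then all other pools are empty, so $G=1$ and the same formula holds. Summing over $K$ proves the claim. In the same way, the root $(S)$ has $g'(S,\emptyset)$ leaves below it, and the total is $h_k(n)$.\qed

\section{Counting outlines and histories}\label{app:count}

We prove Proposition~\ref{prp:count}. One of the unrestricted boxes always holds the states outside $Q_x$. There are $(m-1)!$ rankings of $m$ pairs, and $m$ positions for a focus among them.

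\paragraph{Outlines for $k=0$.} There are $(m-1)!\,B(n,m,m+1)$ outlines of depth $2m$, of which $(m-1)!\,B(n,m,1)$ are leaves. An outline of depth $2m-1$ has $m$ parts that must be non-empty, $m-1$ pools, and one of $(m-1)!$ shapes. So there are $(m-1)!\,B(n,m,m)$ of them. This gives $\ell_0$ and $t_0$.

\paragraph{Outlines for $k=1$.} We first distribute the $n-1$ states other than $f$.
\begin{itemize}
\item At depth $2m$, the state $f$ is absent or lies in one of $m$ pools. This gives $(m+1)(m-1)!\,B(n-1,m,m+1)$ outlines. The leaves of even depth do not contain $f$, and there are $\ell_0(n-1)$ of them in total.
\item At depth $2m+1$ with focus $\{f\}$, there is one outline for $m=0$, and there are $m!\,B(n-1,m,m+1)$ for $m\ge1$. All of them are leaves.
\item At depth $2m-1$ with a focus other than $\{f\}$, the state $f$ is absent, in the focus, or in one of $m-1$ pools. This gives $(m+1)(m-1)!\,B(n-1,m,m)$ outlines, none of which is a leaf.
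\end{itemize}
Summing up gives $\ell_1$ and $t_1$.

\paragraph{Histories.} The members of even depth of a history form a binary tree, in which the two subtrees of a node belong to the pools to the left and to the right of its top part. The root has no right subtree. There are $\frac1m\binom{2m-2}{m-1}$ such trees with $m\ge1$ nodes. If the history contains no state of $F$, it is determined by this tree and by the $m$ top parts, which are arbitrary disjoint non-empty sets. This gives $h_0(n)$, and also the term $h_0(n-1)$ of $h_1(n)$.

If $f$ occurs in the history, then exactly one member has the focus $\{f\}$. Either this member is the root and the only member, or it occupies one of the $m$ vacant child positions of the binary tree (the right position of the root is excluded). In the second case the pool that follows its focus is one more unrestricted box. This gives the remaining terms of $h_1(n)$.

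\paragraph{Asymptotics.} We have $B(n,m,s)=n!\,[z^n]\,e^{sz}(e^z-1)^m$. Let $s=cm+c'$ with fixed $c,c'\in\{0,1\}$, and write $m=n-j$. Then
\[
\frac{(m-1)!\,B(n,m,s)}{n!\,(n-1)!}=\frac{(m-1)!}{(n-1)!}\;[z^j]\;e^{sz}\Bigl(\frac{e^z-1}{z}\Bigr)^m .
\]
Fix $j$ and let $n\to\infty$. The first factor on the right is asymptotic to $n^{-j}$. After substituting $z/n$ for $z$, the function on the right converges locally uniformly to $e^{(c+1/2)z}$. So the right-hand side tends to $(c+\frac12)^j/j!$.

The coefficients of $(e^z-1)/z$ are at most those of $e^z$, and $(n-1)!/(m-1)!\ge m^j$. So the right-hand side is always at most $m^{-j}(m+s)^j/j!\le3^j/j!$. By dominated convergence,
\[
\sum_{m=1}^n(m-1)!\,B(n,m,s)\sim e^{c+1/2}\,n!\,(n-1)!,\qquad
\sum_{m=1}^n m!\,B(n,m,s)\sim e^{c+1/2}\,n!^2 .
\]
The first relation gives $\ell_0(n)\sim e^{1/2}n!(n-1)!$ and $t_0(n)\sim2e^{3/2}n!(n-1)!$. Applying both relations with $n-1$ in place of $n$ gives $\ell_1(n)\sim e^{3/2}(n-1)!^2$ and $t_1(n)\sim3e^{3/2}(n-1)!^2$.\qed

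\end{document}
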